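# The exact order of the gap between the simple and the permutation-invariant oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenshtein and Ritov showed that, under several conditions, the best simple rule and the best permutation-invariant rule in a compound estimation problem differ in total risk by $O(1)$. We prove a bound on this gap that holds in every dominated model. It removes most of their hypotheses and gives the exact worst-case order of the gap for normal and Poisson means, for every sample size and parameter range. For normal means in an interval of length $h$ the order is $\min\{h^4,h^2,h\sqrt{\log(e+n/h)},n\}$, improving the bound $h^4\wedge h\log^{3/2}n$ of Liang and Han. In regular models we also compute the gap up to an error $O(1/n)$.

## 1. Introduction

Let $n\ge2$. Let $X_1,\dots,X_n$ be independent, where $X_j$ has density $f_j$ with respect to a $\sigma$-finite measure $\nu$. We estimate real parameters $\theta_1,\dots,\theta_n$ under the loss $\sum_j(\hat\theta_j-\theta_j)^2$.

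A rule is *permutation invariant* if $\hat\theta_j=t(X_j;X_{-j})$, where $t$ is symmetric in its last $n-1$ arguments. It is *simple* if $t$ depends only on its first argument. Let $r^{PI}$ and $r^S$ be the smallest risks in the two classes, where $t$ may depend on the parameters. We study
$$G=r^S-r^{PI}.$$
This also equals $E\|\hat\theta^S-\hat\theta^{PI}\|^2$, the mean squared distance between the two optimal rules (see Section 2).

Put
$$f=\sum_jf_j,\qquad p_j=f_j/f,\qquad D=\max_j\theta_j-\min_j\theta_j,$$
$$M=E\sum_{i,j}p_j(X_i)^2=\int\sum_jp_jf_j\,d\nu .$$
We discard the set where $f=0$ and write $E_l$ for expectation under $f_l$. Constants in $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

### Previous results

Hannan and Robbins [1] introduced the comparison of the two classes. Hannan and Huang [2] obtained an $O(\sqrt n)$ gap for finite parameter sets and general losses.

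Greenshtein and Ritov [3, Theorem 5.1] proved $G=O(1)$ assuming all of the following:

- **(G1)** The parameters are bounded, the second moments $E_l(f_j/f_l)^2$ are bounded, and $P_l(f_j/f_l>\eta)\ge1/2$ for some $\eta>0$.
- **(G2)** $M$ is bounded, and two moment conditions involving $1/\min_jp_j$ hold.

Han and Niles-Weed [4] derived risk comparisons from a bound on neighbouring permutation mixtures. That bound requires a finite $\chi^2$-diameter, and its constant is exponential in the $\chi^2$-capacity of the model.

The best bound we know for normal means with $|\theta_j|\le h$ is that of Liang and Han [5], stated there as a bound on the difference between the two compound regrets:
$$O\big(h^4\wedge h\log^{3/2}n\big).\tag{1}$$
They also give upper bounds under tail conditions and in the Poisson model. We do not compare those rate by rate; our bounds for the classes below are two-sided, so their order cannot be improved. Their paper also contains lower bounds in the normal model, which may overlap with some examples in Section 6. The main advance here is in the upper bounds.

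### New results

**Theorem 1 (general models).**

(a) If $\int\min(f_j,f_l)\,d\nu\ge\omega>0$ for all $j,l$, then $G\le D^2M(\omega^{-1}-1)$.

(b) If $\chi^2(f_j\|f_l)\le B$ for all $j,l$, then $G\le D^2B(1+B)/2$.

(c) If the pairs $(f_j,\theta_j)$ take $k$ distinct values, with parameters $\vartheta_1,\dots,\vartheta_k$, then $G\le\frac12\sum_{a<b}(\vartheta_a-\vartheta_b)^2$. No condition on the densities is needed.

Since (G1) gives $\omega\ge\min(\eta,1)/2$, part (a) contains the main theorem of [3]. It drops the second-moment condition and two of the three conditions in (G2). It allows unequal supports: for uniform laws on $[\theta_j,\theta_j+1]$ with $D<1$, we have $\omega=1-D$ and $M\le1+D$. Part (c) removes the hypotheses of the two-valued theorem [3, Theorem 3.1].

The next result replaces $O(1)$ by a formula. Let $A_{jl}=\int f_jf_l/f\,d\nu$ be the overlap matrix of [4]. It is symmetric, positive semidefinite and doubly stochastic. Let $1=\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues. Choose eigenvectors $\phi_1\equiv1,\phi_2,\dots,\phi_n$ that are orthonormal for the uniform law on $\{1,\dots,n\}$. Let $J$ be uniform on this set and, given $J$, let $Y\sim f_J$.

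**Theorem 2 (leading term).** Suppose the densities have a common support and $E_l(f_j/f_k)^4\le K$ for all $j,k,l$. Then $\lambda_2\le1-K^{-1/4}$, and
$$\Big|\,G-\sum_{k=2}^n\frac{\lambda_k}{1-\lambda_k}\,E\big[\operatorname{Cov}(\theta_J,\phi_k(J)\mid Y)^2\big]\Big|\le\frac{C_KD^2}{n},$$
where $C_K$ depends only on $K$.

The hypothesis holds for bounded normal means, and for Poisson means in a compact subinterval of $(0,\infty)$.

**Theorem 3 (exact orders).** The following hold for all $n\ge2$ and $h>0$.

(a) If $X_j\sim N(\theta_j,1)$, then $G\le D(D+2)$, and
$$\sup_{\theta\in[0,h]^n}G\asymp\min\Big\{h^4,\ h^2,\ h\sqrt{\log(e+n/h)},\ n\Big\}.$$

(b) If $X_j\sim\operatorname{Poisson}(\theta_j)$, then $G\le\max_j\theta_j^2$, and
$$\sup_{\theta\in[0,h]^n}G\asymp\min\Big\{h^3,\ h^2,\ h^{3/2}\sqrt{\log(e+n/\sqrt h)},\ nh\Big\}.$$

By translation, (a) applies to any interval of length $h$. It is of strictly smaller order than (1) whenever $h,n\to\infty$. At $h\asymp\sqrt{\log n}$ it replaces $\log^2n$ by the sharp $\log n$.

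**Theorem 4 (unbounded normal means).** Let $X_j\sim N(\theta_j,1)$ and $N(t)=\#\{j:|\theta_j|>t\}$. Constants here may depend on $\sigma,\mu,r>0$.

(a) Over all $\theta$ with $N(t)\le2ne^{-t^2/(2\sigma^2)}$ for all $t\ge0$,
$$\sup G\asymp\begin{cases}1,&\sigma<1,\\ \sqrt{\log n},&\sigma=1,\\ \log n,&\sigma>1.\end{cases}$$

(b) Over all $\theta$ with $N(t)\le n(\mu/t)^r$ for all $t>0$, we have $\sup G\asymp n^{1/(1+r)}$.

(c) If at most $k$ means are nonzero, then $G\lesssim k+\log n$, whatever their sizes.

Thus the $O(1)$ conclusion of [3] holds uniformly over the sub-Gaussian class exactly when $\sigma<1$.

## 2. The exchange inequality

Fix an observation value $y$ and write $p_j=p_j(y)$. Put
$$\delta(y)=\sum_jp_j\theta_j,\qquad s_j=\theta_j-\delta(y),\qquad v(y)=\sum_jp_js_j^2=\sum_{j<l}p_jp_l(\theta_j-\theta_l)^2 .$$

Consider families $V=(V_j)$, where $V_j$ is a function of $X_{-j}$, with inner product
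$$\langle V,W\rangle=\sum_jp_jE[V_jW_j].$$
A family is *symmetric* if $V_j=T(X_{-j})$ for a single symmetric function $T$. Let $\Pi$ be the orthogonal projection onto the symmetric families; it is conditional expectation given the unordered sample. Call $V$ *null* if $\Pi V=0$.

The rule $t(y;\cdot)=\delta(y)+T(y;\cdot)$ has risk $\int f(y)\|s-T(y;\cdot)\|^2\,d\nu(y)$. For simple rules $T(y;\cdot)$ is constant, and the best constant is $0$. For invariant rules the best choice is
$$T=\Pi s=\frac{\sum_jp_js_j\mu_j}{\sum_jp_j\mu_j},$$
where $\mu_j$ is the density of $X_{-j}$ listed in uniformly random order. This choice is bounded and jointly measurable. Hence
$$G=\int f\gamma\,d\nu=E\|\hat\theta^S-\hat\theta^{PI}\|^2,\qquad \gamma(y):=\|\Pi s\|^2\le v(y).\tag{2}$$

We bound $\gamma$ by subtracting a null family from $s$. Replacing one observation by likelihood-ratio weighting is an idea from [3]. We combine it with an antisymmetry argument of the kind used in Stein's method of exchangeable pairs. The replacement law may depend on both $y$ and the pair of indices.

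Define
$$\kappa_{jl}(y)=\inf_q\big\{f_j(y)\chi^2(q\|f_j)+f_l(y)\chi^2(q\|f_l)\big\},$$
where $q$ ranges over probability densities. Pairs with $p_jp_l(\theta_j-\theta_l)=0$ are omitted in the next lemma.

**Lemma 5.** Let $q_{jl}=q_{lj}$ be probability densities with $\chi^2(q_{jl}\|f_l)<\infty$ for all $j\ne l$. Then the family
$$Z_j=\sum_{l\ne j}p_l(\theta_j-\theta_l)\frac{q_{jl}(X_l)}{f_l(X_l)}$$
is null. Consequently, in every model,
$$f(y)\gamma(y)\le\sum_{j<l}p_jp_l(\theta_j-\theta_l)^2\,\kappa_{jl}(y).\tag{3}$$

*Proof.* Let $T$ be symmetric with finite norm, and let $\zeta\sim q_{jl}$ be independent of the data. Then
$$E\Big[T(X_{-j})\frac{q_{jl}(X_l)}{f_l(X_l)}\Big]=E\,T(X_{-\{j,l\}},\zeta).$$
This is finite by Cauchy–Schwarz and is symmetric in $(j,l)$. The coefficient $p_jp_l(\theta_j-\theta_l)$ is antisymmetric, so $\langle Z,T\rangle=0$.

We have $EZ_j=s_j$, and $Z_j$ is a sum of independent terms. Therefore
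$$\gamma=\|\Pi(s-Z)\|^2\le\sum_jp_j\operatorname{Var}Z_j=\sum_{j\ne l}p_jp_l^2(\theta_j-\theta_l)^2\chi^2(q_{jl}\|f_l).$$
Multiply by $f(y)$, combine the terms $(j,l)$ and $(l,j)$, and optimize each $q_{jl}$. If a relevant $\kappa_{jl}$ is infinite, (3) is trivial. ∎

### Proof of Theorem 1

(a) Take $q$ proportional to $\min(f_j,f_l)$. Then $q\le f_j/\omega$ and $q\le f_l/\omega$, so $\kappa_{jl}\le(\omega^{-1}-1)(f_j+f_l)$. The claim follows from (2), (3) and
$$\int\sum_{j<l}p_jp_l(f_j+f_l)\,d\nu\le\int\sum_jp_jf_j\,d\nu=M.$$

(b) Taking $q=f_j$ or $q=f_l$ gives $\kappa_{jl}\le B(f_j+f_l)/2$, so $G\le D^2BM/2$. By convexity, $M=n^{-1}\sum_j\int f_j^2/(f/n)\,d\nu\le1+B$.

(c) Pairs with $A_{jl}=0$ contribute nothing. For the others take $q=f_jf_l/(fA_{jl})$. Then
$$\int q^2/f_j\,d\nu=\frac{E_qp_l}{A_{jl}},\qquad\int p_jp_lf_j\,d\nu=A_{jl}E_qp_j .$$
Thus $\int p_jp_l\kappa_{jl}\,d\nu\le2(E_qp_j)(E_qp_l)$. Suppose the types of $j$ and $l$ are distinct and occur $n_a$ and $n_b$ times. Since $n_ap_j+n_bp_l\le1$, these $n_an_b$ integrals sum to at most $1/2$. ∎

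## 3. The leading term: proof of Theorem 2

In this section constants depend on $K$, and $|\cdot|$ is the Euclidean norm. Put $q=f/n$ and $Q(x)=n\sum_kp_k(x)^2$. Jensen's inequality gives
$$E_lQ^2\le K,\qquad E_l(q/f_k)^4\le K,\qquad nA_{jl}=E_j(f_l/q)\ge\frac1{E_j(q/f_l)}\ge K^{-1/4}.$$
Subtracting $K^{-1/4}/n$ from every entry of $A$ leaves a nonnegative symmetric matrix with row sums $1-K^{-1/4}$. Hence $\lambda_2\le1-K^{-1/4}$.

Fix $y$. Put $p=(p_j(y))_j$, $a_j=p_js_j$ and $\varepsilon=D|p|^2$. Since $\sum_j a_j=0$, there is a vector $c$ with
$$(I-A)c=a,\qquad\sum_jc_j=0,\qquad|c|\lesssim|a|\le D|p|.$$
Let $g(x)=\sum_kc_kp_k(x)$. Then $E_lg=(Ac)_l$ and $g^2\le|c|^2Q/n$. Since $|p|^2\ge1/n$, we get $E_lg^2\lesssim\varepsilon^2$.

**Step 1: a candidate for $\Pi s$.** With $w_l=g-(Ac)_l$, define the symmetric family
$$T_j=-\sum_{l\ne j}g(X_l)=(Ac)_j-\sum_{l\ne j}w_l(X_l).$$
We have $\langle s,T\rangle=a^\top Ac$. Also
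$$\sum_{l=1}^n\operatorname{Var}_lg=c^\top Ac-c^\top A^2c=a^\top Ac,$$
so $\|T\|^2=a^\top Ac+O(\varepsilon^2)$. Therefore
$$\gamma=2\langle s,T\rangle-\|T\|^2+\|\Pi(s-T)\|^2=a^\top Ac+O(\varepsilon^2)+\|\Pi(s-T)\|^2.\tag{4}$$

Write $V\approx W$ if $\|\Pi(V-W)\|\lesssim\varepsilon$. We show that $s-T\approx0$. A primed sum runs over distinct indices, all different from $j$.

Put
$$\xi_l=\frac{q(X_l)}{f_l(X_l)}-1,\qquad b_{jl}=p_l(\theta_j-\theta_l)=s_jp_l-a_l,\qquad e_l=w_lf_l+a_l(q-f_l).$$
The $\xi_l$ are independent and centred, with bounded variances. By Lemma 5, the family $s_j+\sum_l'b_{jl}\xi_l$ is null. Hence
$$s_j-T_j\approx-s_j{\sum_l}'p_l\xi_l+{\sum_l}'\frac{e_l(X_l)}{f_l(X_l)}.\tag{5}$$

**Step 2: the first term of (5).** The family $\sum_{l,m}'p_l\xi_l\,b_{jm}(1+\xi_m)$ is null. Indeed, for fixed $l$, the argument of Lemma 5 applies to the pair $(j,m)$. Since $\sum_{m=1}^nb_{jm}=s_j$, this family equals
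$$s_j{\sum_l}'p_l\xi_l-{\sum_l}'p_lb_{jl}\xi_l+{\sum_{l,m}}'p_lb_{jm}\xi_l\xi_m.$$
In each of the last two sums, terms with different index sets are orthogonal. As $|b_{jm}|\le Dp_m$, both sums have second moment $O(D^2|p|^4)=O(\varepsilon^2)$. So the first term of (5) is $\approx0$.

**Step 3: the second term of (5).** We have $\int e_l\,d\nu=0$ and
$$\sum_{l=1}^ne_l=\sum_{l=1}^n(c-Ac-a)_lf_l=0.$$
Cauchy–Schwarz gives $E_l[Q(f_m/f_l)^2]\le K$, and therefore
$$\max_lE_l(e_m/f_l)^2\lesssim|c|^2/n+a_m^2 .$$
Put $u_{lm}=p_me_l-p_le_m$ and $U_{lm}=u_{lm}(X_l)/f_l(X_l)$. Then
$$EU_{lm}=0,\qquad\sum_{m=1}^nu_{lm}=e_l,\qquad\sum_{l,m}EU_{lm}^2\lesssim|p|^2(|c|^2+|a|^2)\lesssim\varepsilon^2.$$

For symmetric $S$ and distinct $j,l,m$,
$$E[S(X_{-j})U_{lm}(1+\xi_m)]=\iint E\,S(X_{-\{j,l,m\}},x,x')\,u_{lm}(x)q(x')\,d\nu(x)d\nu(x').$$
This is antisymmetric in $(l,m)$. Hence the family
$${\sum_{l,m}}'U_{lm}(1+\xi_m)={\sum_l}'\frac{e_l(X_l)}{f_l(X_l)}-{\sum_l}'U_{lj}+{\sum_{l,m}}'U_{lm}\xi_m$$
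is null. By orthogonality again, the last two sums have second moment $O(\varepsilon^2)$. So the second term of (5) is $\approx0$.

**Conclusion.** Equation (4) now reads
$$\gamma(y)=a^\top Ac+O\big(D^2Q(y)^2/n^2\big).$$
Since $\int fQ^2\,d\nu\le nK$, the error contributes $O(D^2/n)$ to (2). Finally,
$$a^\top Ac=\frac1n\sum_{k\ge2}\frac{\lambda_k}{1-\lambda_k}(a^\top\phi_k)^2,\qquad a^\top\phi_k=\operatorname{Cov}(\theta_J,\phi_k(J)\mid Y=y),$$
and $Y$ has density $f/n$. ∎

## 4. Upper bounds for normal means

In both the normal and the Poisson model, if $\theta_j<\theta_l$ then
$$\kappa_{jl}(y)\le2\min\Big\{\frac{f_j(y)}{P(X_j\ge y)},\ \frac{f_l(y)}{P(X_l\le y)}\Big\}.\tag{6}$$
To see this, let $q$ be the law of $X_l$ given $X_l\le y$. The monotone likelihood ratio gives $f_j(y)/f_j(x)\le f_l(y)/f_l(x)$ for $x\le y$. Hence
$$f_j(y)\int q^2/f_j\,d\nu\le f_l(y)\int q^2/f_l\,d\nu=\frac{f_l(y)}{P(X_l\le y)}.$$
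The other bound follows in the same way, using the law of $X_j$ given $X_j\ge y$.

Let $Z$ be standard normal with density $\varphi$, and let $H(z)=\varphi(z)/P(Z\ge z)=E[Z\mid Z\ge z]$. Since $H(z)^2\le E[Z^2\mid Z\ge z]=1+zH(z)$, we have $H(z)\le1+z_+$. So in the normal model
$$\kappa_{jl}(y)\le2\min\{H(y-\theta_j),H(\theta_l-y)\}\le2+\theta_l-\theta_j.\tag{7}$$
Differentiation gives $\delta'=v$, so $\int v\,dy=D$. Thus (3) and (7) give
$$G\le D(D+2).$$

For widely spread means we use a localized bound.

**Lemma 6.** In the normal model, partition the indices into groups. Suppose group $k$ has $n_k$ members, with means in an interval $I_k$ of length $d_k\ge1$. Put $\ell_k=\log(e+n_k/d_k)$. Then
$$G\lesssim\sum_k\big(d_k\sqrt{\ell_k}+\ell_k\big).$$

*Proof.* Put $z_j=|y-\theta_j|$. Label each unordered pair $(j,l)$ so that $z_j\ge z_l$. Use $\gamma\le v$ where $f\le1$, and (3) with (7) elsewhere. This gives
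$$f\gamma\le\min(1,f)\sum_{\text{pairs}}p_jp_l(\theta_j-\theta_l)^2(2+2z_j).$$
Consider the pairs with $j$ in group $k$, and put $L=2\sqrt{\ell_k}$.

For pairs with $z_j>L$, use $\min(1,f)p_j\le f_j$, $|\theta_j-\theta_l|\le2z_j$ and $\sum_lp_l=1$. Their integrated contribution is at most
$$n_kE\big[4Z^2(2+2|Z|);\,|Z|>L\big]\lesssim n_ke^{-L^2/4}\le d_k.$$

For pairs with $z_j\le L$, both means lie within $2L$ of $I_k$. Let $v_k$ be the function $v$ computed from only the means within $2L$ of $I_k$. Deleting the other means increases the remaining weights $p_j$, so these pairs contribute at most $(2+2L)v_k(y)$. The integral is at most $(2+2L)(d_k+4L)$. ∎

**Upper bound in Theorem 3(a).** For $h\le1$, Theorem 1(b) with $B=e^{h^2}-1$ gives $G\lesssim h^4$.

Let $h\ge1$ and $\ell=\log(e+n/h)$. We have $G\le3h^2$. The simple rule $\hat\theta_j=X_j$ gives $G\le n$. If $\ell\le h^2$, Lemma 6 with one group gives $G\lesssim h\sqrt\ell$. Otherwise $G\le3h^2\le3h\sqrt\ell$. ∎

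**Theorem 4(c).** Apply Lemma 6 with the zeros as one group and every other mean as its own group. ∎

**Upper bound in Theorem 4(b).** Put $t_n=n^{1/(1+r)}$ and apply Lemma 6 to the following groups.

- Each of the $O(t_n)$ means outside $[-t_n,t_n]$ forms its own group, at cost $O(1)$.
- For each $k\ge0$ with $d_k=2^{-k-1}t_n\ge1$, the means in $(d_k,2d_k]$ form a group, as do those in $[-2d_k,-d_k)$. Here $n_k/d_k\lesssim2^{k(r+1)}$, so $\ell_k\lesssim k+1$. The total cost is $O(t_n)$.
- The remaining means lie in $[-2,2]$ and cost $O(\log n)=O(t_n)$. ∎

**Upper bound in Theorem 4(a).** Every mean satisfies $|\theta_j|\le\sigma\sqrt{2\log(2n)}$. So $G\le D(D+2)\lesssim\log n$, which settles $\sigma>1$.

Let $\sigma\le1$. By reflection it suffices to integrate over $y\ge0$. At least half the means lie in $[-t_0,t_0]$, where $t_0=\sigma\sqrt{2\log4}$. Hence $f(y)\ge(n/2)\varphi(y+t_0)$. Let $P_y$ give mass $p_j(y)$ to $\theta_j$. For $u\ge0$,
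$$P_y(\theta>u)\le4e^{(y+t_0)^2/2-u^2/(2\sigma^2)},\qquad P_y(|\theta-y|>u)\le2e^{((y+t_0)^2-u^2)/2}.$$
The second inequality gives $E_y|\theta-y|^6\lesssim(1+y)^6$.

If $\sigma<1$, fix $\rho\in(\sigma,1)$ and set $u=\rho y$. If $\sigma=1$, set $u=y+t_0+1$. By (7) and Cauchy–Schwarz, the pairs in (3) whose larger mean exceeds $u$ contribute
$$O\big((1+y)^3P_y(\theta>u)^{1/2}\big).$$
In both cases the first tail inequality shows that this has integral $O(1)$.

If $\sigma<1$, the other pairs have $\kappa_{jl}\le4\varphi((1-\rho)y)$ by (7). Since $v(y)\lesssim(1+y)^2$, their integral is $O(1)$.

If $\sigma=1$, the other pairs have $\kappa_{jl}\le2(t_0+2)$. Their integral is $O(D)=O(\sqrt{\log n})$. ∎

## 5. Upper bounds for Poisson means

Let $\theta\in[0,h]^n$, not identically zero. Let $E_y$ and $\operatorname{Cov}_y$ refer to the weights $p_j(y)$. Since $p_j(y+1)=p_j(y)\theta_j/\delta(y)$,
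$$\operatorname{Cov}_y(\theta,\psi(\theta))=\delta(y)\big(E_{y+1}\psi-E_y\psi\big).$$
Both sides are nonnegative when $\psi$ is increasing.

Taking $\psi(\theta)=\theta$ gives $v(y)\le\frac12(\delta(y+1)^2-\delta(y)^2)$, so $\sum_yv(y)\le h^2/2$. By (6), $\kappa_{jl}\le2$. Hence $G\le h^2$.

For $\theta_j<\theta_l$, the choice $q=f_j$ gives $\kappa_{jl}\le e^{(\theta_l-\theta_j)^2/\theta_l}-1\le e^h-1$. So $G\lesssim h^3$ for $h\le1$. The rule $\hat\theta_j=X_j$ gives $G\le nh$.

It remains to prove the third bound, for $h\ge1$. For a pair of distinct means, write $b$ for the larger one. Take $\psi(\theta)=\sqrt\theta$ above and telescope, using $\delta\le h$ and $|\sqrt{\theta_j}-\sqrt{\theta_l}|\ge|\theta_j-\theta_l|/(2\sqrt b)$. This gives
$$\sum_y\sum_{\text{pairs}}p_jp_l\frac{(\theta_j-\theta_l)^2}{\sqrt b}\le2h^{3/2}.\tag{8}$$

Let $X\sim\operatorname{Poisson}(b)$ and $\rho=P(X=y)/P(X\le y)$. The identity $E[(b-X)g(X)]=bE[g(X)-g(X+1)]$ yields
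$$E[b-X\mid X\le y]=b\rho,\qquad E[(b-X)^2\mid X\le y]\le b\big(1+(b-y)\rho\big).$$
By Jensen's inequality, $\rho\le b^{-1/2}+(b-y)_+/b$.

Put $z_j=|\sqrt y-\sqrt{\theta_j}|$ and label each pair so that $z_j\ge z_l$. Then $(b-y)_+\le2\sqrt b\,z_j$, so (6) gives $\kappa_{jl}\le(2+4z_j)/\sqrt b$. Using $\gamma\le v$ where $\sqrt hf\le1$, and (3) elsewhere, we get
$$f\gamma\le\min(1,\sqrt hf)\sum_{\text{pairs}}p_jp_l\frac{(\theta_j-\theta_l)^2}{\sqrt b}(2+4z_j).$$

By (8), pairs with $z_j\le L$ contribute at most $(4+8L)h^{3/2}$ to $G$.

For the other pairs, use $(\theta_j-\theta_l)^2/\sqrt b\le16\sqrt h\,z_j^2$ and $\min(1,\sqrt hf)p_j\le\sqrt hf_j$. With $W_j=|\sqrt{X_j}-\sqrt{\theta_j}|$, they contribute at most
$$16h\sum_jE\big[W_j^2(2+4W_j);\,W_j>L\big]\lesssim nhe^{-L^2/2}.$$
Here we used $P(W_j>t)\le2e^{-t^2}$. This follows from Chernoff's bound and the inequality $x\log(x/\theta)-x+\theta\ge(\sqrt x-\sqrt\theta)^2$.

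Taking $L^2=2\log(e+n/\sqrt h)$ completes the upper bound in Theorem 3(b). ∎

## 6. Lower bounds

In either model, fix $y$ and put $\pi_j=P(X_j>y)$ and $V=\sum_j\pi_j(1-\pi_j)$.

The family of counts $\#\{l\ne j:X_l>y\}$ is symmetric. Its inner product with $s$ is $-\operatorname{Cov}_y(\theta,\pi)$. After subtracting its overall mean, its squared norm is at most $V+\operatorname{Var}_y\pi$.

Since $\pi_j$ increases with $\theta_j$, every term in
$$\operatorname{Cov}_y(\theta,\pi)=\sum_{j<l}p_jp_l(\theta_j-\theta_l)(\pi_j-\pi_l)$$
is nonnegative. Let $a<b$ be two values of the mean, with total weights $P_a,P_b$ under $p(y)$ and tail probabilities $\pi_a,\pi_b$. Projecting $s$ onto the centred count gives
$$f\gamma\ge\frac{f\,[P_aP_b(b-a)(\pi_b-\pi_a)]^2}{V+\operatorname{Var}_y\pi}.\tag{9}$$

### Lower bounds in Theorem 3

Set $(\tau,R)=(1,h)$ in the normal model and $(\tau,R)=(\sqrt h,\sqrt h/2)$ in the Poisson model.

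**The case $R<6$.** Put $\lfloor n/2\rfloor$ means at $0$ and the rest at $h$. Use $y\in[0,1]$ in the normal model and $y=0$ in the Poisson model. Then $f\asymp n$, $P_aP_b\gtrsim1$ and $\pi_b-\pi_a\gtrsim h$. The denominator in (9) is $O(n)$ and $O(nh)$ respectively. So $G\gtrsim h^4$ and $G\gtrsim h^3$ respectively.

**The case $R\ge6$.** Put $\ell=\log(e+n/R)$ and
$$\Delta=\min\{R,\max(6,\sqrt{\ell/3})\},\qquad k=\min\{n,\lfloor R/\Delta\rfloor+1\},\qquad m=\lfloor n/k\rfloor.$$
Choose $k\ge2$ points with spacing $\Delta\tau$, lying in $[0,h]$ in the normal model and in $[h/2,h]$ in the Poisson model. Place $m$ or $m+1$ means at each point. Every observation has variance at most $\tau^2$.

Let $a<b$ be adjacent points. Their densities cross at $y^*=(a+b)/2$ in the normal model. In the Poisson model they cross at $y^*=(b-a)/\log(b/a)$, which lies in $[\sqrt{ab},(a+b)/2]$. In both cases
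$$0.4\Delta\tau\le y^*-a\le0.5\Delta\tau.$$
The window $|y-y^*|\le\tau/\Delta$ has $\nu$-measure at least $\tau/\Delta$. It lies in $(a,b)$, at distance at least $\Delta\tau/3$ from every mean. On this window the following hold.

1. **$P_a,P_b\gtrsim1$.** The log-likelihood ratio of $b$ to $a$ has slope at most $2\Delta/\tau$ in $y$, so its absolute value is at most $2$. Also $\partial_\theta\log f_\theta(y)=(y-\theta)/\operatorname{Var}_\theta X$. So each further step away from $\{a,b\}$ multiplies $f_\theta(y)$ by at most $e^{-\Delta^2/3}$.

2. **$\pi_b-\pi_a\ge1/2$.** Chebyshev's inequality gives the lower bound $1-18/\Delta^2$.

3. **$V\le3\tau f/\Delta$.** Indeed, $\min(\pi_j,1-\pi_j)\le f_j(y)\operatorname{Var}(X_j)/|y-\theta_j|$. This is Mills' inequality in the normal case. In the Poisson case it follows by bounding the tail by a geometric series.

4. **$f\gtrsim me^{-2\Delta^2}/\tau$.** This is immediate in the normal case. In the Poisson case use $y!\le e\sqrt y\,(y/e)^y$ and $y\log(y/a)-y+a\le(y-a)^2/a\le2\Delta^2$.

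By (9), each of the $k-1$ disjoint windows contributes at least a constant times
$$\tau^2\Delta^2\min\{1,me^{-3\Delta^2}\}.$$
Since $k\le R$, we have $m\ge\max(1,n/(2R))\ge e^\ell/(e+2)$. Also $3\Delta^2\le108+\ell$. So the minimum is bounded below by an absolute constant, and
$$G\gtrsim\tau^2(k-1)\Delta^2\gtrsim\tau^2\min\{n,R\Delta\}\gtrsim\tau^2\min\{n,R^2,R\sqrt\ell\}.$$
This completes the proof of Theorem 3. ∎

### Lower bounds in Theorem 4

Both classes contain the two-point configuration above for some fixed small $h$. Hence $\sup G\gtrsim1$. This settles $\sigma<1$, and lets us assume in the other cases that $n$ is large.

In each configuration below, $P_aP_b(\pi_b-\pi_a)\gtrsim1$ on the stated set of $y$, and we integrate (9) over that set.

**The case $\sigma=1$.** Put one mean at $d=\sqrt{2\log n}$ and the rest at $0$. For $y\in[d,d+1/d]$, both $(n-1)\varphi(y)$ and $\varphi(y-d)$ are of order $1$, and $V\lesssim1$. Hence $G\gtrsim d^2/d\asymp\sqrt{\log n}$.

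**The case $\sigma>1$.** Put $m=\lfloor n^{1-1/(2\sigma^2)}\rfloor$ means at $d=\sqrt{\log n}$ and the rest at $0$. The two values have equal weight at
$$y^*=\frac d2+\frac1d\log\frac{n-m}{m}=\frac d2(1+\sigma^{-2})+o(1).$$
This point lies in $(0,d)$, at distance of order $d$ from both ends. For $|y-y^*|\le1/d$, Mills' inequality gives $V\lesssim f/d$. Also $f\ge(n-m)\varphi(d)\gtrsim\sqrt n$. Hence $G\gtrsim d^2=\log n$.

**Part (b).** Let $k=\lfloor cn^{1/(1+r)}\rfloor$. Put one mean at each of $k+1,\dots,2k$ and the rest at $0$. For small $c$ we have $k\le n(\mu/(2k))^r$, so this configuration is in the class. For $y\in[k+1,2k)$ take $a=\lfloor y\rfloor$ and $b=a+1$. Since $n\varphi(k)\to0$, we have $f\asymp1$ and $V\lesssim1$. Hence $G\gtrsim k-1\asymp n^{1/(1+r)}$. ∎
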